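# Exact tail asymptotics for join-the-shortest-queue networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stable join-the-shortest-queue networks with any number of heterogeneous servers, arbitrary restrictions on which queues a customer may join, renewal arrivals, and general light-tailed service times. We find the exact stationary tail asymptotics of the longest queue and of the total population. Each tail is a polynomial times an exponential, up to an exponentially smaller error. The exponent and the degree are explicit, and no resource-pooling or non-degeneracy condition is needed. We also find the decay rate of every symmetric norm of the queue-length vector, and the exact asymptotics of the shortest queue under strong pooling.

## 1. Introduction

### 1.1 Previous results

Exact tail asymptotics for join-the-shortest-queue (JSQ) systems have been known in two situations.

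*Two servers.* Kingman [Ki] treated identical exponential servers, and Takahashi, Fujimoto and Makimoto [TFM] heterogeneous ones. Foley and McDonald [FM] studied networks in which each customer may use only some of the servers. They proved the stability criterion in general, and obtained exact asymptotics for two servers in three regimes: unpooled, weakly pooled and strongly pooled. See also [LMZ]. Miyazawa [M1] completed the two-server decay rates. Phase-type versions with two servers are in [SMZ, Sa].

*Any number of exponential servers and one unrestricted Poisson stream.* Kobayashi, Sakuma and Miyazawa [KSM] proved that the shortest of $k$ queues has geometric asymptotics with ratio $\rho^k$. They posed the extension to dedicated streams as an open problem.

For general networks, stability is known [FC, Br]. For exponential service there is a sample-path large deviation principle [PV], which does not give explicit tail exponents. Further exponential estimates are known for one unrestricted stream [RS, JHM], and for a ring with least-workload routing [PVv]. To my knowledge, neither explicit stationary exponents nor exact asymptotics were known for general networks with three or more servers. Exact asymptotics were also unknown for ordinary JSQ with three or more non-exponential servers.

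### 1.2 The model

The set of servers is $K=\{1,\dots,k\}$. Customers arrive in finitely many independent renewal streams. Each customer of stream $b$ independently draws a nonempty *selection set* $B\subset K$ from a law $\mathbb P_b$, and joins a shortest queue in $B$. Ties are broken uniformly at random. Server $i$ is FIFO and non-idling, with i.i.d. service times of mean $1/\mu_i$. This model includes dedicated streams, power-of-$d$ choices, and load balancing on any finite graph.

We call streams and servers *clocks*, and write $T_a>0$ for a generic interarrival or service time of clock $a$. Let $\lambda(A)$ be the arrival rate of customers with $B\subset A$, and let $\mu(A)=\sum_{i\in A}\mu_i$. We assume throughout:

* **(A1)** For each clock, $\{s:\mathbb E e^{sT_a}<\infty\}$ is an open interval containing $0$. For each $s$ in it, $\sup_u\mathbb E[e^{s(T_a-u)}\mid T_a>u]<\infty$.
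* **(A2)** Interarrival times have continuous positive densities on $(0,\infty)$. Service times are spread out, meaning that some convolution power has an absolutely continuous component.
* **(A3)** $\lambda(A)<\mu(A)$ for all nonempty $A\subset K$.

Condition (A1) holds for phase-type, gamma and bounded laws, and for Weibull laws of shape at least one. Under (A2) and (A3) the network is positive Harris recurrent [Br, Corollary 1.1]. Let $Q$ be the stationary queue-length vector.

Define $\psi_a:\mathbb R\to\mathbb R$ by
$$e^{\theta}\,\mathbb E e^{-\psi_a(\theta)T_a}=1 .$$
This function is analytic, increasing and strictly convex, with $\psi_a(0)=0$ and $\psi_a'(0)=1/\mathbb ET_a$. For $p\in\mathbb R_+^K$ put
$$\alpha_b(p)=\log\mathbb E_b\, e^{\min_{i\in B}p_i},\qquad \alpha_i(p)=-p_i,\qquad H(p)=\sum_a\psi_a(\alpha_a(p)).$$

For $A\ne\emptyset$, the function $\theta\mapsto H(\theta\mathbf 1_A)$ is strictly convex, vanishes at $0$, and has slope $\lambda(A)-\mu(A)<0$ there. By (A2), each $\psi_b$ grows superlinearly. So if $\lambda(A)>0$, there is a unique $\theta_A>0$ with
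$$H(\theta_A\mathbf 1_A)=0.$$
If $\lambda(A)=0$, put $\theta_A=\infty$. When all clocks are exponential, $\theta_A=\log(\mu(A)/\lambda(A))$. Finally, set
$$\gamma=\min_A|A|\theta_A,\quad \mathcal M=\{A:|A|\theta_A=\gamma\},\qquad \theta_*=\min_A\theta_A,\quad\mathcal C=\{A:\theta_A=\theta_*\}.$$

### 1.3 Results

A norm is *symmetric* if it is invariant under permutations and sign changes of the coordinates.

**Theorem 1 (all symmetric norms).** For every symmetric norm, with dual norm $\|\cdot\|_*$,
$$\lim_{n\to\infty}\frac1n\log\mathbb P(\|Q\|>n)=-\Gamma,\qquad \Gamma=\min\{\|p\|_*: p\ge0,\ p\neq0,\ H(p)=0\}.$$

Say that a sequence has *type $(\theta,d)$* if it equals
$$\big(\chi(n)+O(e^{-\beta n})\big)e^{-\theta n}$$
for some $\beta>0$ and some polynomial $\chi$ of degree exactly $d-1$ with positive leading coefficient. For $d=0$ we take $\chi=0$.

Let $m(S)$ be the largest number of sets in a chain $A_1\subsetneq A_2\subsetneq\cdots$ of members of $\mathcal M$ that all contain $S$. Let $\ell(S)$ be the largest number of sets in a chain of members of $\mathcal C$ that are all contained in $S$.

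**Theorem 2 (longest queue).**

1. $\mathbb P(\max_iQ_i\ge n)$ has type $(\gamma,m)$, where $m=m(\emptyset)\geq 1$. In particular,
$$\mathbb P(\max_iQ_i\ge n)\sim Cn^{m-1}e^{-\gamma n},\qquad 0<C<\infty.$$
2. For every nonempty $S$, $\mathbb P(\min_{i\in S}Q_i\ge n)$ has type $(\gamma,m(S))$.
3. For $A\in\mathcal M$, the law of $(Q_i-n)_{i\in A}$ given $\min_{i\in A}Q_i=n$ converges in total variation.

**Theorem 3 (total population).** For every nonempty $S$, and in particular for $S=K$, $\mathbb P(\sum_{i\in S}Q_i\ge n)$ has type $(\theta_*,\ell(S))$. For $A\in\mathcal C$, the law of $(Q_i)_{i\notin A}$ given $\sum_{i\in A}Q_i=n$ converges in total variation.

**Theorem 4 (shortest queue under strong pooling).** Put
$$d(S)=\sum_b\psi_b'(\theta_K)\,\mathbb P_b(B\subset S)-\sum_{i\in S}\psi_i'(-\theta_K).$$
Suppose that $\mathcal C=\{K\}$ and that $d(S)/|S|<d(K)/k$ for all nonempty $S\subsetneq K$. Then $\mathbb P(\min_iQ_i\ge n)$ has type $(k\theta_K,1)$. The law of $Q-n\mathbf 1$ given $\min_iQ_i=n$ converges in total variation.

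For two servers and exponential clocks, the hypothesis of Theorem 4 is the strongly pooled regime of [FM].

**Ordinary JSQ.** If every selection set is $K$, then $\mathcal M=\mathcal C=\{K\}$. Every queue has an exactly geometric tail with ratio $e^{-k\theta_K}$. For exponential clocks this is the ratio $\rho^k$ of [KSM].

**Two choices.** Take $k\ge3$ identical exponential servers, Poisson arrivals, load $\rho<1$, and uniformly random pairs as selection sets. For $|A|=s\ge2$,
$$|A|\theta_A=s\log\frac{k-1}{\rho(s-1)},$$
which is strictly concave in $s\in[2,k]$. With $\rho_c=(k-1)^{-2/(k-2)}$, Theorem 2 therefore gives
$$\mathbb P(Q_1\ge n)\sim C\times\begin{cases}(\rho/(k-1))^{2n},&\rho<\rho_c,\\ n\rho^{kn},&\rho=\rho_c,\\ \rho^{kn},&\rho>\rho_c.\end{cases}$$
A transition of this kind, on the logarithmic scale, was found for the ring in [PVv].

**Limits of the results.** The leading constants are not computed. When $m(S)=0$, Theorem 2 shows only that the decay is strictly faster than $e^{-\gamma n}$. In particular, I do not determine the exponent of the shortest queue in every regime.

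**Method.** JSQ departs from an exponential martingale identity only in states where the exponential is dominated by a more balanced one. This gives sharp Lyapunov functions in every dimension. An inclusion–exclusion expansion over sets of servers then turns stationarity into a triangular system of generating functions. Each critical set adds one to the order of a pole.

Stationary inequalities for exponential moments are used in [KSM], tilted boundary-free processes in [FM], and the functions $\psi_a$ in [M2]. Weighted sums of exponentials as subsolutions appear in [DSW]. Chains of critical sets also occur in heavy-traffic limits of product-form redundancy systems [CBL].

## 2. Preliminaries

Below, $c$ and $C$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

**Lemma 1.**
(a) On $\{p\ge0:\sum p_i\le\gamma\}$, $H$ vanishes at $0$ and at the points $\theta_A\mathbf 1_A$ with $A\in\mathcal M$. It is negative elsewhere.
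(b) The same holds on $[0,\theta_*]^K$, with $\mathcal C$ in place of $\mathcal M$.

*Proof.* Relabel so that $p_1\ge\dots\ge p_k\ge p_{k+1}:=0$, and let $A_j=\{1,\dots,j\}$. On this cone each $\min_Bp$ is linear, so each $\psi_b\circ\alpha_b$ is convex. The server terms then make $H$ strictly convex.

We have $p=\sum_j(p_j-p_{j+1})\mathbf 1_{A_j}$. In case (a), this makes $p$ a convex combination of $0$ and the points $(\gamma/j)\mathbf 1_{A_j}$. In case (b), it makes $p$ a convex combination of $0$ and the points $\theta_*\mathbf 1_{A_j}$. At all these points $H\le0$, with equality exactly as stated. ∎

### Auxiliary networks

The Markov state $x=(q,u)$ consists of the queue lengths and the ages of the clocks. An idle server has age $0$. Let $P$ be the time-one transition kernel, and write $N_A=\sum_{i\in A}q_i$. We use two modifications of the network.

* The **free network** $P_A$ keeps all streams but only the servers in $A$. These servers never idle, and their queue lengths range over $\mathbb Z$. Customers with $B\not\subset A$ are discarded. In effect, the other queues are at $-\infty$.
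* In the **saturated network** $P^A$, the servers in $A$ never idle, and of their queue lengths we record only $N_A\in\mathbb Z$. A customer with $B\subset A$ adds one to $N_A$. Any other customer joins a shortest queue in $B\setminus A$. In effect, the queues in $A$ are at $+\infty$. Note that $P^\emptyset=P$.

We couple all these networks by using the same clock intervals and selection sets, and by giving each customer a random ordering of $K$ with which to break ties.

Let $\xi$ be the total number of rings in $[0,1]$ when all clocks run without interruption. It bounds the number of events in each network. From any age, a clock's count is stochastically at most one more than that of a fresh renewal process. Hence
$$\sup_x\mathbb E_xe^{C\xi}<\infty\quad\text{for every }C.\tag{1}$$

### Change of measure

Every $p\ge0$ is called *admissible* for $P$. It is admissible for $P_A$ if it vanishes off $A$, and for $P^A$ if $p_i=\max_jp_j$ for all $i\in A$. Abbreviate $\psi_a=\psi_a(\alpha_a(p))$, and set
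$$r_a(u)=\mathbb E[e^{-\psi_a(T_a-u)}\mid T_a>u],\qquad f_p(x)=e^{p\cdot q}\prod_ar_a(u_a).$$
By (A1) and Jensen's inequality, $r_a\asymp1$. So $f_p\asymp e^{p\cdot q}$, uniformly for bounded $p$.

Run a network for which $p$ is admissible over $[0,1]$. Let $n_i$ be the number of departures from server $i$, and $t_a$ the running time of clock $a$. Put
$$Z=\exp\Big(\sum_{\rm arrivals}\min_Bp-\sum_ip_in_i-\sum_a\psi_at_a\Big)\prod_a\frac{r_a(u_a(1))}{r_a(u_a(0))}.$$
Reweight the law of $T_a$ by $e^{\alpha_a-\psi_aT_a}$, and $\mathbb P_b$ by $e^{\min_Bp-\alpha_b}$. This multiplies $\mathbb P(T_a>u)$ by $e^{\alpha_a-\psi_au}r_a(u)$. So $Z$ is the likelihood ratio of the reweighted history on $[0,1]$, and $\mathbb E_xZ=1$. Also $ce^{-C\xi}\le Z\le Ce^{C\xi}$.

Directly from the definitions,
$$f_p(X_1)=f_p(x)\,Z\,e^{H(p)+D},\qquad D=\sum_{\rm arrivals}\big(p_{\rm dest}-\min_Bp\big)+\sum_i|\psi_i|(1-t_i)\ge0.\tag{2}$$
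Here "dest" is the queue that the customer joins. Discarded customers contribute zero.

## 3. Lyapunov functions and the proof of Theorem 1

The *active* servers are those in $K$ for $P$, in $A$ for $P_A$, and in $A^c$ for $P^A$. For $0<\eta\le1$, define two kinds of *move* on active coordinates:

* $p\to p-\eta e_i+\eta e_j$, allowed if $p_i-p_j\ge2\eta$;
* $p\to p-\eta e_i$, allowed if $p_i\ge\eta$ and the network is not free.

**Lemma 2.** Let $\mathsf P$ be one of $P,P_A,P^A$. Let $\Pi\subset\eta\mathbb Z^K\cap[0,C_0]^K$ be a set of admissible vectors that is closed under moves. Then there are weights $c_p>0$ such that $F=\sum_{p\in\Pi}c_pf_p$ satisfies
$$\mathsf PF\le\sum_{p\in\Pi}c_p\big(e^{H(p)}+C\eta\big)f_p .$$
The constant $C$ depends only on the model and $C_0$.

*Proof.* By (1) and (2), the event $\{D\le\eta\xi\}$ contributes at most
$$e^{H(p)}f_p\,\mathbb E_x[Ze^{\eta\xi}]\le(e^{H(p)}+C\eta)f_p$$
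to $\mathsf Pf_p$. If $D>\eta\xi$, then one of the following has happened.

* A customer joined an active server $i$, while its selection set contained an active $j$ with $p_j\le p_i-2\eta$. At that moment queue $i$ was no longer than queue $j$, so initially $q_i-q_j\le\xi$.
* An active server $i$ with $p_i\ge\eta$ idled, so initially $q_i\le\xi$.

In either case $p\cdot q\le p'\cdot q+\eta\xi$ for some move $p\to p'$. Hence $f_p(X_1)\le Ce^{C\xi}f_{p'}(x)$, and
$$\mathsf Pf_p\le(e^{H(p)}+C\eta)f_p+C\sum_{p':\,p\to p'}f_{p'}.$$

Every move lowers $\sum p_i^2$ by at least $\eta^2$, and each $p'$ has at most $k^2$ predecessors. Take $c_p=\exp(-L\sum p_i^2)$, with $L$ so large that $k^2e^{-L\eta^2}\le\eta$, and sum over $p$. ∎

**Proof of Theorem 1.** By Lemma 1, $\Gamma$ is positive and attained. By continuity along rays, $H(p)<0$ whenever $p\geq0$ and $0<\|p\|_*<\Gamma$.

*Upper bound.* Fix $0<t<t'<\Gamma$, and let $\Pi=\{p\in\eta\mathbb Z_+^K:\|p\|_*\le t'\}$. A move takes $p$ into the convex hull of its signed permutations, so $\Pi$ is closed under moves.

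For small $\eta$, rounding down a vector that attains the dual characterization of $\|q\|$ gives $F\ge ce^{t\|q\|}$. On the compact set $\{p\geq 0: t/2\le\|p\|_*\le t'\}$ we have $H\le-c$. So for small $\eta$, Lemma 2 gives
$$PF\le(1-2c)F+Ce^{t\|q\|/2}\le(1-c)F+C.$$
Iterating, $P^nF\le(1-c)^nF+C$. In stationarity, Jensen's inequality gives
$$\mathbb E[F\wedge L]\le\mathbb E\big[((1-c)^nF+C)\wedge L\big].$$
Letting $n\to\infty$ and then $L\to\infty$ shows that $\mathbb Ee^{t\|Q\|}<\infty$.

*Lower bound.* Let $p$ attain $\Gamma$. Let $W_t$ be the sum of $\min_Bp$ over arrivals in $[0,t]$, minus $\sum_ip_in_i^\circ(t)$, where $n_i^\circ$ counts the rings of server $i$ run without interruption. Then
$$\Gamma\|Q(t)\|\ge p\cdot Q(t)\ge W_t.$$
The likelihood ratio of Section 2, applied to uninterrupted clocks, shows that for every real $s$,
$$\frac1t\log\mathbb Ee^{sW_t}\to\Lambda(s):=\sum_b\psi_b\big(\log\mathbb E_be^{s\min_Bp}\big)+\sum_i\psi_i(-sp_i).$$
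The function $\Lambda$ is smooth and strictly convex, with $\Lambda(0)=\Lambda(1)=0$. Thus $v=\Lambda'(1)>0$, and the Legendre transform of $\Lambda$ at $v$ equals $v$.

The Gärtner–Ellis lower bound [DZ, Theorem 2.3.6] gives
$$\liminf_{t\to\infty} t^{-1}\log\mathbb P(W_t>(v-\epsilon)t)\ge-v.$$
Take $t=n\Gamma/(v-\epsilon)$ and let $\epsilon\downarrow0$. ∎

Theorem 1 and Lemma 1 imply
$$\mathbb Ee^{t\max_i Q_i}<\infty\ \ (t<\gamma),\qquad \mathbb Ee^{t\sum_i Q_i}<\infty\ \ (t<\theta_*).\tag{3}$$

## 4. Analysis of the auxiliary networks

We split the state of an auxiliary network into an integer *level* and a *phase*, and fix the following data.

| | free network $P_A$ | saturated network $P^A$ |
|---|---|---|
| level | $M_A=\max_Aq$ | $N_A$ |
| phase | $Y_A$: $(M_A-q_i)_{i\in A}$ and the ages of its clocks | $Y^A$: $(q_i)_{i\notin A}$ and all ages |
| size of the phase | $\sigma_A=\sum_{i\in A}(M_A-q_i)$ | $N_{A^c}$ |
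| weight $w$ | $w_A=e^{-\varepsilon_A\sigma_A}$ | $w^A=e^{(\theta_*-\varepsilon^A)N_{A^c}}$ |
| radius $R$ | $e^\gamma$ | $e^{\theta_*}$ |
| $A$ is *critical* if | $A\in\mathcal M$ | $A\in\mathcal C$ |

Here $\varepsilon_A=\gamma(2k)^{-|A|}$ and $\varepsilon^A=\theta_*(3k)^{|A|-k-1}$.

Let $\mathcal B$ be the Banach space of measurable complex functions of the phase with $\|g\|=\sup|g|/w<\infty$. The dynamics commute with shifts of the level, so we may define
$$\mathcal L(z)g(y)=\mathbb E_y\big[z^{\text{level increment}}\,g(\text{phase at time }1)\big].$$
By (1), $\mathcal L(z)$ is a bounded operator on $\mathcal B$, analytic in $z\ne0$. Here and below, analyticity in norm follows from pointwise analyticity and locally uniform norm bounds, by Cauchy's formula. To specify the network we write $\mathcal B_A,\mathcal L_A$ or $\mathcal B^A,\mathcal L^A$.

**Lemma 3.** Let $A$ be critical and $L<\infty$. There are integers $\tau\ge1$ and $l$, a constant $c>0$ and a probability measure $\nu_0$ with the following property. From every phase of size at most $L$, the joint law of the level increment and the phase at time $\tau$ is at least $c(\delta_l+\delta_{l+1})\otimes\nu_0$.

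*Proof.* For each $j\in\{0,1\}$ we prescribe an event whose probability is bounded below, uniformly in the initial phase. By (A1), there is a $t_0$ such that every clock, from any age, rings within running time $t_0$ with probability at least $1/2$. Choose $\delta>0$ with $\mathbb P(T_i>2\delta)>0$ for all servers $i$. Let $\tau$ be a large integer.

*Servers in $A$.* These never idle, so they run independently of the arrivals. A spread-out law has a convolution power with a uniform component [As, §VII.1]. Hence, for large $\tau$, some convolution power of the law of $T_i$ dominates a multiple of Lebesgue measure on $[\tau-2\delta-t_0,\tau]$.

We can therefore require server $i$ to complete a fixed number of services in $[0,\tau]$, the last of them in $[\tau-2\delta,\tau-\delta]$. The time of that last completion has density bounded below on this interval.

*Streams.* Fix a possible selection set $B_b$ for each stream. Require stream $b$ to bring exactly one customer in $[0,\tau-\delta]$, by time $t_0$, with selection set $B_b$. By (A2), we can then prescribe any bounded sequence of arrivals in $(\tau-\delta,\tau)$, including streams, possible selection sets and tie-breaks. Their times have joint density bounded below on prescribed disjoint closed intervals. Let $J$ be the number of streams.

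*Saturated case.* Each server outside $A$ has at most $L+J$ customers to serve before time $\tau-\delta$, and all are present by time $t_0$. For large $\tau$, all these queues are empty at time $\tau-\delta$ with conditional probability at least $1/2$. We require this, and we require any service they start later to last longer than $\delta$. In $(\tau-\delta,\tau-\delta/2)$, send $j$ customers with $B\subset A$.

*Free case.* Every $i\in A$ lies in a possible selection set contained in $A$. Otherwise $\theta_{A\setminus\{i\}}<\theta_A$, contradicting criticality. At time $\tau-\delta$, all queues are at most the target $M_A(0)+J+j$, and within a bounded distance of it.

While some queue $i$ is below the target, send a customer with $i\in B\subset A$. That customer joins a queue below the target. After boundedly many such arrivals, placed in $(\tau-\delta,\tau-\delta/2)$, every queue equals the target.

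*Conclusion.* In both cases, finish with one customer from each stream $b$, with selection set $B_b$ and fixed tie-breaks, in fixed subintervals of $(\tau-\delta/2,\tau)$.

The level increment is now $l+j$ for a constant $l$. The queue part of the final phase depends on neither $j$ nor the initial phase. The final ages are a fixed function of the last ring times of the streams and of the servers in $A$. These times have joint density bounded below on a fixed box, which gives $\nu_0$. ∎

**Lemma 4.** Let $A\neq\emptyset$.

(a) If $A$ is not critical, $(I-\mathcal L(z))^{-1}$ is analytic near the circle $|z|=R$.

(b) If $A$ is critical, the same holds except for a simple pole at $z=R$. The residue is a nonzero multiple of $g\mapsto\nu(g)h$. Here $h>0$, and $\nu$ is a nonzero positive measure with $\nu(w)<\infty$ and $\nu\mathcal L(R)=\nu$.

*Proof.* **Step 1: drift.** Apply Lemma 2 to the points of $\eta\mathbb Z^K$ in the polytope
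$$\Big\{p:\ p=0\text{ off }A,\ \ p\ge\varepsilon_A\text{ on }A,\ \ \textstyle\sum p_i=\gamma\Big\}\qquad\text{(free case)},$$
$$\big\{p:\ p=\theta_*\text{ on }A,\ \ 0\le p\le\theta_*-\varepsilon^A\text{ off }A\big\}\qquad\text{(saturated case)}.$$
Choose $\eta$ small, and such that the vertices are lattice points. These sets are closed under moves. Maximizing $p\cdot q$ over the polytope shows that $F=R^{\rm level}V$, where $V\asymp w$ is a function of the phase.

If $A$ is not critical, then $H<0$ on the polytope by Lemma 1. For small $\eta$ we get $\mathcal L(R)V\le(1-c)V$. On the circle, $|\mathcal L(z)g|\le\mathcal L(R)|g|$. This proves (a).

Now let $A$ be critical. The only zero of $H$ on the polytope is $p^0=\theta_A\mathbf 1_A$. Write $f_{p^0}=R^{\rm level}h$. In the auxiliary network, $D=0$ whenever $p$ is a multiple of $\mathbf 1_A$. So (2) gives $\mathcal L(R)h=h$.

In the free case $h\asymp e^{-\theta_A\sigma_A}$ with $\theta_A>\varepsilon_A$, and in the saturated case $h\asymp1$. Thus $h$ is bounded, and $U=V/h$ grows exponentially with the size of the phase.

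For $p$ in a fixed small neighborhood of $p^0$, we have $f_p\le CR^{\rm level}(Vh)^{1/2}$. On the rest of the polytope, $H\le-c$. Hence
$$\mathcal L(R)V\le(1-2c)V+C(Vh)^{1/2}\le(1-c)V+Ch.$$
Put $\tilde{\mathcal L}(z)g=\mathcal L(z)(hg)/h$. Then $\tilde{\mathcal L}(R)$ is a Markov kernel. Iterating the last inequality gives constants $c_1\in(0,1)$ and $C_1$ with
$$\tilde{\mathcal L}(R)^\tau U\le(1-c_1)U+C_1\qquad\text{for all }\tau\ge1.\tag{4}$$
Choose $\tau$ from Lemma 3, so that it applies on $\Sigma=\{U\le3C_1/c_1\}$.

**Step 2: near $z=R$.** We use Harris' theorem in the following form [HM]. Suppose a Markov kernel satisfies the drift inequality (4), and dominates a fixed nonzero measure on $\{U\le L\}$ for some $L>2C_1/c_1$. Then it has a unique invariant law, and its powers converge to that law exponentially fast, in operator norm on the space of functions bounded by a multiple of $1+U$.

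Apply this to $\tilde{\mathcal L}(R)^\tau$. By uniqueness, its invariant law is also invariant for $\tilde{\mathcal L}(R)$. So $\mathcal L(R)^n$ converges exponentially fast to a projection $g\mapsto\nu(g)h$. In particular, $1$ is an isolated simple eigenvalue of $\mathcal L(R)$.

By analytic perturbation theory [Ka, §VII.1], for $z$ near $R$ the operator $\mathcal L(z)$ has a single spectral value $\zeta(z)$ near $1$. This value and its rank-one projection are analytic in $z$. The inverse $(I-\mathcal L(z))^{-1}$ equals that projection divided by $1-\zeta(z)$, plus an analytic term.

For real $t$ near $\log R$, identity (2) with $D=0$ exhibits an eigenfunction in $\mathcal B$. It shows that
$$\log\zeta(e^t)=H\big(t\mathbf 1_A/|A|\big)\ \text{ (free case)},\qquad \log\zeta(e^t)=H(t\mathbf 1_A)\ \text{ (saturated case)}.$$
So $\zeta'(R)>0$, and the pole is simple.

**Step 3: the rest of the circle.** Let $|z|=R$ and $z\ne R$. Then $|z^l+z^{l+1}|<R^l+R^{l+1}$. Splitting off the measure in Lemma 3 gives
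$$|\tilde{\mathcal L}(z)^\tau g|\le\mathcal K|g|,$$
where $\mathcal K\le\tilde{\mathcal L}(R)^\tau$ is a positive kernel with $\mathcal K1\le1-c_2$ on $\Sigma$, for some $c_2>0$.

Put $\beta=c_2/(2C_1)$. By (4),
$$\mathcal K(1+\beta U)\le\begin{cases}1-c_2/2+\beta(1-c_1)U&\text{on }\Sigma,\\ 1+\beta(1-2c_1/3)U&\text{off }\Sigma.\end{cases}$$
Both expressions are at most $(1-c)(1+\beta U)$. Hence $\mathcal L(z)$ has spectral radius less than one. ∎

The next lemma says that queues of very different lengths do not interact in unit time.

**Lemma 5.** Start the coupled networks from the same state.

(a) Let $A\subset S$ and $j\notin S$. If $\min_Aq-q_j>2\xi$, then $P_S$ and $P_{S\cup\{j\}}$ produce the same $(M_A,Y_A)$ at time $1$. If $\min_Aq>2\xi$, the same is true of $P$ and $P_K$.

(b) Let $S\subset A$ and $i\in A\setminus S$. If $q_i-N_{A^c}>2\xi$, then $P^S$ and $P^{S\cup\{i\}}$ produce the same $(N_A,Y^A)$ at time $1$.

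*Proof.* (a) Start a threshold at $q_j$ for the first comparison, and at $0$ for the second. Raise it by one at every arrival. Call a queue *low* if it is at most the threshold. Absent queues count as low, and a low queue stays low.

We claim that the two networks always have the same low queues, and that all other queues have equal lengths and ages. This follows by induction over events. A customer whose selection set contains a low queue joins a low queue in both networks. Any other customer joins the same queue in both. A server that has never been low has never idled, so its departures coincide in the two networks. By hypothesis, no queue in $A$ becomes low by time $1$.

(b) Start a threshold at $q_i$, and lower it by one at every departure. It stays positive up to time $1$. Call a queue *high* if it is saturated or at least the threshold. High queues stay high and never idle.

A customer whose selection set contains a non-high queue joins the same queue in both networks. Any other customer joins a high queue in both. By induction, the two networks have the same high queues, the same lengths at all other queues, and the same departure times. No queue outside $A$ becomes high by time $1$. ∎

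### Two tools for the remaining proofs

Say that a function with values in a Banach space has *order at most $d$* if it extends analytically to a neighborhood of $|z|=R$, except for a pole of order at most $d$ at $R$.

Suppose such a function is a power series converging in $|z|<R$. Subtract its principal part and apply Cauchy's estimate. Its coefficients are then $R^{-n}(\chi(n)+O(e^{-\beta n}))$, where $\chi$ is a polynomial whose degree is one less than the exact order of the pole. Taking tail sums preserves this form.

For lower bounds, let $I_A$ be the total idle time of the servers in $A$ during $[0,1]$, plus the number of customers with $B\not\subset A$ who join $A$ in that time. Let $p=\theta\mathbf 1_A$ with $\theta_A/2\le\theta<\theta_A<\infty$, and suppose $\mathbb Ef_p<\infty$. Stationarity and (2) give
$$(1-e^{H(p)})\,\mathbb Ef_p=e^{H(p)}\,\mathbb E\big[f_p(X_0)Z(e^D-1)\big].$$
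We have $D\asymp I_A$ and $0<1-e^{H(p)}\le C(\theta_A-\theta)$. Therefore $\mathbb P(I_A>0)>0$, and
$$\mathbb Ee^{\theta N_A}\ge\frac{c}{\theta_A-\theta}\,\mathbb E\big[e^{\theta N_A(0)}e^{-C\xi}I_A\big].\tag{5}$$

## 5. Proof of Theorem 2

Let $R=e^\gamma$. For nonempty $A$ and $g\in\mathcal B_A$, define
$$\pi_A(z)g=\mathbb E\big[z^{M_A}g(Y_A)\big],$$
where the expectation is in the original stationary network. By (3), $\pi_A(z)$ is a bounded functional, analytic in $|z|<R$.

**Step 1: a triangular system.** Let $G=z^{M_A}g(Y_A)$. For $S\supset A$, define an operator $\Delta_{S,A}(z)$ by
$$z^{M_S}\,(\Delta_{S,A}(z)g)(Y_S)=\sum_{A\subset S'\subset S}(-1)^{|S\setminus S'|}P_{S'}G.\tag{6}$$
The right side has this form because it depends only on the state of the free network on $S$, and is multiplied by $z$ when all queues are raised by one.

Summing (6) over $S\supset A$ gives $P_KG$. Also $\Delta_{A,A}=\mathcal L_A$. So the stationarity relation $\mathbb EG=\mathbb EPG$ becomes
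$$\pi_A(z)\big(I-\mathcal L_A(z)\big)=\sum_{S\supsetneq A}\pi_S(z)\Delta_{S,A}(z)+\mathcal E_A(z),\tag{7}$$
where $\mathcal E_A(z)g=\mathbb E[(P-P_K)G]$.

We check that $\Delta_{S,A}$ and $\mathcal E_A$ are analytic across the circle $|z|=R$. Let $e^{\gamma/2}\le|z|\le e^{2\gamma}$ and $S\supsetneq A$. In each network involved,
$$|G(X_1)|\le\|g\|\,|z|^{M_A}w_A\,e^{C\xi},$$
with $M_A$ and $w_A$ evaluated at time $0$.

Put $s=\min_Aq-\min_Sq$. If $s>2\xi$, choose a shortest queue $j\in S$, which lies outside $A$, and pair $S'$ with $S'\cup\{j\}$. By Lemma 5(a), the terms of (6) then cancel pathwise. So by (1), the modulus of (6) is at most
$$C\|g\|\,|z|^{M_A}e^{-\varepsilon_A\sigma_A-\gamma s}.$$
Now $\sigma_S\le k(M_S-M_A+\sigma_A+s)$, and $k\varepsilon_S\le\varepsilon_A\le\gamma/2$. So this bound is at most $C\|g\|\,|z|^{M_S}w_S$. Thus $\Delta_{S,A}(z):\mathcal B_A\to\mathcal B_S$ is bounded and analytic near the circle.

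Similarly, Lemma 5(a) and the inequality $M_A\le\sigma_A+\min_Aq$ give
$$|(P-P_K)G|\le C\|g\|\,|z|^{M_A}w_Ae^{-\varepsilon_A\min_Aq}\le C\|g\|\,(|z|e^{-\varepsilon_A})^{M_A}.$$
By (3), $\mathcal E_A$ is analytic near the circle.

**Step 2: upper bound on the order.** With the maximum over an empty family taken to be $0$,
$$m(A)=\mathbf 1\{A\in\mathcal M\}+\max_{S\supsetneq A}m(S).$$
By (7), Lemma 4 and downward induction on $A$, the functional $\pi_A$ has order at most $m(A)$. For $A\in\mathcal M$, the form of the residue in Lemma 4 gives
$$(R-z)^{m(A)}\pi_A(z)\to c_A\nu_A\qquad(z\to R).\tag{8}$$
Here $c_A\ge0$, since $\pi_A(z)$ is a positive functional for $0<z<R$.

**Step 3: the constants $c_A$ are positive.** For $t<\gamma$ close to $\gamma$, we have $e^{tN_A/|A|}\le e^{tM_A}w_A$. So it suffices to prove
$$\mathbb Ee^{tN_A/|A|}\ge c(\gamma-t)^{-m(A)}\qquad(A\in\mathcal M).\tag{9}$$
We use induction on $m(A)$. If $m(A)=1$, then (9) follows from (5). Otherwise choose $S\in\mathcal M$ with $S\supsetneq A$ and $m(S)=m(A)-1$.

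Some stream $b$ has a possible selection set $B\subset S$ that meets both $A$ and $S\setminus A$. Suppose not. Then every relevant $\min_Bp$ is linear on the segment from $\gamma\mathbf 1_A/|A|$ to $\gamma\mathbf 1_{S\setminus A}/|S\setminus A|$. So $H$ is strictly convex on this segment and nonpositive at its ends. It is then negative at the interior point $\theta_S\mathbf 1_S$, a contradiction.

Choose $L$ with $\mathbb P_x(\xi\le L)\ge1/2$ for all $x$. Consider the event that, during $[0,1]$:

* stream $b$ brings exactly $\sigma_S+k(2L+1)+1$ customers, all with selection set $B$;
* the other clocks, run without interruption, ring at most $L$ times in total.

Suppose none of these customers joined $A$. Then a queue in $A\cap B$ would stay at most $M_S+L$. So each $j\in B$ could accept at most $M_S-q_j+2L+1$ of them, which is too few in total. Hence $I_A\ge1$ on this event. By (A2) and independence,
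$$\mathbb E_x[e^{-C\xi}I_A]\ge g_0(Y_S)$$
for some function $g_0$ with $0<g_0\le1$.

Also $tN_A/|A|\ge tM_S-\gamma\sigma_S$. So (5) gives
$$\mathbb Ee^{tN_A/|A|}\ge\frac{c}{\gamma-t}\,\pi_S(e^t)\big[e^{-\gamma\sigma_S}g_0\big].$$
The function in brackets is strictly positive and belongs to $\mathcal B_S$. Since $c_S>0$ by induction, (8) yields (9).

**Step 4: conclusion.** Put $\omega_S=M_S-\min_Sq$. Since $\omega_S\ge\sigma_S/k$, multiplication by $z^{-\omega_S}$ maps bounded functions into $\mathcal B_S$, analytically in $z$ near the circle. For bounded $\phi$,
$$\mathbb E\big[z^{\min_SQ}\phi(Y_S)\big]=\pi_S(z)\big[z^{-\omega_S}\phi\big].$$
So the left side, as a functional of $\phi$, has order at most $m(S)$.

If $S\in\mathcal M$, its leading coefficient is the nonzero finite measure $c_SR^{-\omega_S}\nu_S$. Extracting coefficients gives part 3, and part 2 for such $S$.

For any other $S$ with $m(S)\ge1$, choose $A\in\mathcal M$ with $A\supset S$ and $m(A)=m(S)$. The inequality $\min_SQ\ge\min_AQ$ supplies the matching lower bound. If $m(S)=0$, there is no pole. This proves part 2.

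Finally,
$$\mathbb P(\max_iQ_i\ge n)=\sum_{S\ne\emptyset}(-1)^{|S|+1}\,\mathbb P(\min_SQ\ge n).$$
So this tail has the required form, with a polynomial of degree at most $m-1$. It is at least each $\mathbb P(\min_SQ\ge n)$, so the degree is exactly $m-1$. ∎

## 6. Proof of Theorem 3

Let $R=e^{\theta_*}$. For $g\in\mathcal B^A$, put $G=z^{N_A}g(Y^A)$ and $\pi^A(z)g=\mathbb EG$. By (3), $\pi^A$ is analytic in $|z|<R$. The functional $\pi^\emptyset$ does not depend on $z$.

For $S\subset A$, define
$$z^{N_S}\,(\Delta^{S,A}(z)g)(Y^S)=\sum_{S\subset S'\subset A}(-1)^{|S'\setminus S|}P^{S'}G.\tag{10}$$
Summing over $S\subset A$ gives $P^\emptyset G=PG$. So stationarity gives
$$\pi^A(z)\big(I-\mathcal L^A(z)\big)=\sum_{S\subsetneq A}\pi^S(z)\Delta^{S,A}(z).\tag{11}$$

For $S\subsetneq A$, put $s=(\max_{A\setminus S}q-N_{A^c})^+$. By Lemma 5(b), the terms of (10) cancel pathwise when $s>2\xi$. Hence, for $1\le|z|\le e^{\theta_*+\varepsilon^S}$,
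$$\frac{|\Delta^{S,A}(z)g|}{w^S}\le C\|g\|\exp\Big(2\varepsilon^SN_{A\setminus S}-(\varepsilon^A-\varepsilon^S)N_{A^c}-\theta_*s\Big).$$
The exponent is nonpositive, because $N_{A\setminus S}\le k(N_{A^c}+s)$ and $(2k+1)\varepsilon^S\le\varepsilon^A\le\theta_*$. So $\Delta^{S,A}(z):\mathcal B^A\to\mathcal B^S$ is bounded and analytic near the circle.

We have $\ell(A)=\mathbf 1\{A\in\mathcal C\}+\max_{S\subsetneq A}\ell(S)$. By (11), Lemma 4 and upward induction, $\pi^A$ has order at most $\ell(A)$. For $A\in\mathcal C$,
$$(R-z)^{\ell(A)}\pi^A(z)\to c^A\nu^A,\qquad c^A\ge0.$$

To prove $c^A>0$, we show by induction that
$$\mathbb Ee^{tN_A}\ge c(\theta_*-t)^{-\ell(A)}\qquad(t\uparrow\theta_*).$$
For $\ell(A)=1$ this follows from (5). Otherwise choose $S\in\mathcal C$ with $S\subsetneq A$ and $\ell(S)=\ell(A)-1$.

If all queues outside $S$ are empty and nobody arrives in $[0,1]$, then $I_A\ge1$. So (5) gives
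$$\mathbb Ee^{tN_A}\ge\frac{c}{\theta_*-t}\,\pi^S(e^t)g_0,\qquad g_0=\mathbf 1\{N_{S^c}=0\}\,\mathbb P_x(\text{no arrival in }[0,1]).$$
By (A2), $g_0>0$ on $\{N_{S^c}=0\}$. From any phase, this set is reached with positive probability through a long period without arrivals. Since $\nu^S\mathcal L^S(R)=\nu^S$, it follows that $\nu^S(g_0)>0$. This completes the induction.

Extracting coefficients proves both assertions for sets in $\mathcal C$. For general $S$, the function $\mathbb Ez^{N_S}=\pi^S(z)1$ has order at most $\ell(S)$. If $\ell(S)\ge1$, choose $A\in\mathcal C$ with $A\subset S$ and $\ell(A)=\ell(S)$. Then $N_S\ge N_A$ gives the matching lower bound. ∎

## 7. Proof of Theorem 4

Write $\theta=\theta_K$. For $v\in\mathbb R^K$, relabel so that $v_1\ge\dots\ge v_k$, and let $A_j=\{1,\dots,j\}$. Then
$$H(\theta\mathbf 1+v)=v_k\,d(K)+\sum_{j<k}(v_j-v_{j+1})\,d(A_j)+O(|v|^2).$$
By hypothesis, the first-order part is at most $(d(K)/k)\sum v_i$, and strictly less unless $v$ is constant. Also $d(K)>0$, since it is the slope of $t\mapsto H(t\mathbf 1)$ at its positive root. So $H(\theta\mathbf 1+v)<0$ for all small $v\neq0$ with $\sum v_i\le0$.

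Combine this with Lemma 1(b) and compactness. If $\varepsilon=\theta/n_0$ for a large integer $n_0$, then $H<0$ on
$$\Big\{p\ge0:\ \sum p_i\le k\theta,\ \max p_i\le\theta+k\varepsilon\Big\}\setminus\{0,\theta\mathbf 1\}.\tag{12}$$
Apply Theorem 1 to the symmetric norm whose dual is
$$\max\big\{\|p\|_1/(k\theta),\ \|p\|_\infty/(\theta+k\varepsilon)\big\}.$$
For this norm $\Gamma=1$. Hence
$$\mathbb Ee^{p\cdot Q}<\infty\quad\text{if}\quad p\ge0,\quad\sum p_i<k\theta,\quad\max p_i<\theta+k\varepsilon.\tag{13}$$

Now consider the free network $P_K$, with radius $R=e^{k\theta}$ and weight $w=e^{-(\theta-\varepsilon)\sigma_K}$. The proofs of Lemmas 3 and 4(b) apply unchanged, for three reasons:

* By (12), $H$ is negative on the polytope $\{\sum p_i=k\theta,\ p\ge\theta-\varepsilon\}$, except at $\theta\mathbf 1$.
* The ratio $w/h\asymp e^{\varepsilon\sigma_K}$ grows exponentially with the size of the phase.
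* Every server lies in a possible selection set, since $\mathcal C=\{K\}$.

Let $|\log|z|-k\theta|<\varepsilon/2$. If $i$ is a longest queue, then $|z|^{M_K}w=e^{p\cdot q}$, where
$$p=(\theta-\varepsilon)\mathbf 1+\big(\log|z|-k(\theta-\varepsilon)\big)e_i.$$
This vector has sum $\log|z|$, and all its coordinates are less than $\theta+k\varepsilon$. By (13), $\pi_K(z)$ is bounded and analytic for $|z|<R$.

By Lemma 5(a), the bound on $(P-P_K)G$ has an extra factor $e^{-\varepsilon\min_Kq}$. This lowers one coordinate of $p$ by $\varepsilon$. So by (13), $\mathcal E_K$ is analytic near the circle.

Equation (7) now reads $\pi_K(I-\mathcal L_K)=\mathcal E_K$. Hence $\pi_K$ has at most a simple pole, with residue proportional to $\nu_K$. The pole is present, by (5) with $A=K$.

Finally, $|z|^{-\omega_K}\le w$ when $\log|z|\ge k(\theta-\varepsilon)$. So Step 4 of Section 5 gives both conclusions. ∎

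## References

[As] S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.

[Br] M. Bramson, Stability of join the shortest queue networks, *Ann. Appl. Probab.* 21 (2011).

[CBL] E. Cardinaels, S. Borst, J. van Leeuwaarden, Multi-dimensional state space collapse in non-complete resource pooling scenarios, *Proc. ACM Meas. Anal. Comput. Syst.* 8 (2024).

[DSW] P. Dupuis, A. D. Sezer, H. Wang, Dynamic importance sampling for queueing networks, *Ann. Appl. Probab.* 17 (2007).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FC] S. Foss, N. Chernova, On the stability of a partially accessible multi-station queue with state-dependent routing, *Queueing Syst.* 29 (1998).

[FM] R. D. Foley, D. R. McDonald, Join the shortest queue: stability and exact asymptotics, *Ann. Appl. Probab.* 11 (2001).

[HM] M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63, Birkhäuser, 2011.

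[JHM] P. R. Jhunjhunwala, D. Hurtado-Lange, S. T. Maguluri, Exponential tail bounds on queues: a confluence of non-asymptotic heavy traffic and large deviations, arXiv:2306.10187.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[Ki] J. F. C. Kingman, Two similar queues in parallel, *Ann. Math. Statist.* 32 (1961).

[KSM] M. Kobayashi, Y. Sakuma, M. Miyazawa, Join the shortest queue among $k$ parallel queues: tail asymptotics of its stationary distribution, *Queueing Syst.* 74 (2013); arXiv:1212.0397.

[LMZ] H. Li, M. Miyazawa, Y. Q. Zhao, Geometric decay in a QBD process with countable background states with applications to a join-the-shortest-queue model, *Stoch. Models* 23 (2007).

[M1] M. Miyazawa, Two sided DQBD process and solutions to the tail decay rate problem and their applications to the generalized join shortest queue, in *Advances in Queueing Theory and Network Applications*, Springer, 2009.

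[M2] M. Miyazawa, A unified approach for large queue asymptotics in a heterogeneous multiserver queue, *Adv. Appl. Probab.* 49 (2017).

[PV] A. A. Puhalskii, A. A. Vladimirov, A large deviation principle for join the shortest queue, *Math. Oper. Res.* 32 (2007).

[PVv] E. A. Pechersky, N. D. Vvedenskaya, A circle of interacting servers; spontaneous collective behavior in case of large fluctuations, arXiv:0803.2576.

[RS] A. Ridder, A. Shwartz, Large deviations methods and the join-the-shortest-queue model, technical report, 2005.

[Sa] Y. Sakuma, Asymptotic behavior for MArP/PH/2 queue with join the shortest queue discipline, *J. Oper. Res. Soc. Japan* 54 (2011).

[SMZ] Y. Sakuma, M. Miyazawa, Y. Q. Zhao, Decay rate for a PH/M/2 queue with shortest queue discipline, *Queueing Syst.* 53 (2006).

[TFM] Y. Takahashi, K. Fujimoto, N. Makimoto, Geometric decay of the steady-state probabilities in a quasi-birth-and-death process with a countable number of phases, *Stoch. Models* 17 (2001).
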